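\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\Xo}{X^{o}}
\newcommand{\sph}{S^{2}_{\infty}}
\newcommand{\ball}{\overline{B}^3}
\newcommand{\Phiinf}{\Phi_{\infty}}
\newcommand{\Ainf}{A_{\infty}}
\newcommand{\Einf}{E_{\infty}}
\newcommand{\DA}{D_{\A}^{+}}
\newcommand{\DB}{D_{\B}^{+}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The $L^2$-Index Theorem on $S^1\times\R^3$]{A Short Proof of the
$L^2$-Index Theorem for Dirac Operators on $S^{1}\times\R^3$}
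\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Fredholm criterion and the index formula of
Nye and Singer for coupled Dirac operators on $S^1\times\R^3$. After a
change of framing, the operator differs near infinity from an invertible
constant-coefficient operator by a term small enough for a Neumann series.
One matrix of cut-off functions then proves the Fredholm property and moves
the index problem to a flat $4$-torus. The only index theorem used is that
of Atiyah and Singer on this torus. Callias' formula on $\R^3$, an
ingredient of the original proof, is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be a hermitian vector bundle with a unitary connection $\A$ over an
even-dimensional spin manifold, and let $\DA$ be the chiral Dirac operator
coupled to $\A$. On a closed manifold $\DA$ is Fredholm, and its index is
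the integral of a characteristic form \cite{AS}. On an open manifold the
Fredholm property depends on the behaviour of $\A$ at infinity, and the
integral usually has to be corrected by a boundary term.

For flat $S^1\times\R^3$, with the boundary conditions appropriate to
calorons (periodic instantons), both questions were settled by Nye and
Singer \cite{NS}; see also \cite[Chapter 4]{Nye}. They obtain the Fredholm
property from a criterion of Anghel \cite{Ang1}, or from the fibred-cusp
calculus of Mazzeo and Melrose \cite{MM}. When the instanton number
vanishes, they deform $\A$ to an $S^1$-invariant connection and apply the
index theorem of Callias, Anghel and R{\aa}de \cite{Cal,Ang2,Rad} to each
Fourier mode. The relative index theorem of Gromov--Lawson and Anghel
\cite{GL,Ang1} gives the general case.

Later work has gone towards more general geometries. Leichtnam, Mazzeo and
Piazza \cite{LMP} treat arbitrary fibred boundaries, using the
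Atiyah--Patodi--Singer theorem, an adiabatic calculus, and the
Bismut--Cheeger limit formula for $\eta$-invariants \cite{BC}. Cherkis,
Larra\'{\i}n-Hubach and Stern \cite{CLS} compute the index for instantons
on multi-Taub-NUT spaces. On $S^1\times\R^3$ itself there is also a physical
derivation from the axial anomaly, due to Poppitz and \"Unsal \cite{PU}. In
all of these approaches a contribution from infinity has to be evaluated.

We show in this note that on $S^1\times\R^3$ a suitable choice of framing
removes that contribution. The resulting proof uses none of the results on
open manifolds just mentioned, and it involves no deformation of the
operator. Its analytic ingredients are the Fourier transform, Rellich's
lemma, and the index theorem on a flat $4$-torus.

\subsection{Statement of results}\label{sec:results}

The setting is that of \cite{NS}. Put $S^1=\R/(2\pi/\mu_0)\Z$ with
coordinate $z$, where $\mu_0>0$. Let $\ball$ be the radial compactification
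of $\R^3$, with boundary $\sph$ and boundary defining function $1/r$, where
$r=|x|$. Write $X=S^1\times\ball$, with projection $p:X\to\ball$. The
interior $\Xo=S^1\times\R^3$ has the flat product metric and the orientation
$dz\wedge dx_1\wedge dx_2\wedge dx_3$.

We orient $\sph$ so that the product orientation of $S^1\times\sph$ is the
boundary orientation of $\p X$. Since $dz$ comes first, this is opposite to
the orientation of $\sph$ as the boundary of the ball. It is the convention
implicit in the Chern--Weil calculation of \cite[\S2.2]{NS}.

Let $\E\to X$ be a $U_n$-bundle with a unitary connection $\A$, both smooth
up to the boundary. Identify the spin bundles $S^\pm$ with the trivial
bundle $\C^2$, and let $e_j=i\sigma_j$, where the $\sigma_j$ are the Pauli
matrices. Then $e_1e_2e_3=1$, which is the usual choice of chirality
\cite[\S1.1.4]{Nye}. The operator to be studied is
\begin{equation}\label{eq:dirac}
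\DA=\nabla_z+\sum_{j=1}^3e_j\nabla_j:
W^1(\Xo,S^+\otimes\E)\to W^0(\Xo,S^-\otimes\E).
\end{equation}
Here $W^0=L^2$, and $W^1$ consists of the $L^2$ sections whose covariant
derivative is in $L^2$. From now on we omit the spin bundles from the
notation.

\begin{definition}
A {\em framing} of $\E$ is a unitary trivialization $f$ of $\E|\p X$. Its
{\em instanton number} is
\begin{equation}\label{eq:c2}
c_2(\E,f)[X]=\frac1{8\pi^2}\int_X\tr F_\B\wedge F_\B,
\end{equation}
where $\B$ is any unitary connection on $\E$ whose restriction to $\p X$ is
the trivial connection in the frame $f$.
\end{definition}

In \S\ref{sec:cw} we check that this number is independent of $\B$ and
agrees with the one defined in \cite{NS} by a clutching function.

\begin{definition}
Let $\Ainf$ be a unitary connection and $\Phiinf$ a skew-adjoint
endomorphism of the trivial bundle $\Einf=\sph\times\C^n$. The pair
$(\Ainf,\Phiinf)$ is {\em admissible} if $\Phiinf$ is parallel for $\Ainf$.
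We call $\A$ a {\em caloron configuration framed by} $(\Ainf,\Phiinf)$ if,
in the frame $f$, its restriction to $\p X$ is $p^*\Ainf+p^*\Phiinf\,dz$.
\end{definition}

The following are Theorems 1 and 2 of \cite{NS}. In both, $\A$ is a caloron
configuration on $(\E,f)$ framed by an admissible pair $(\Ainf,\Phiinf)$. No
self-duality is assumed.

\begin{theorem}\label{thm:fred}
The operator \eqref{eq:dirac} is Fredholm precisely when
$1-\exp(2\pi\Phiinf/\mu_0)$ is invertible.
\end{theorem}

\begin{theorem}\label{thm:index}
For $k\in\Z$, let $E^+_{(k)}\subset\Einf$ be the sum of the positive
eigenbundles of $k\mu_0-i\Phiinf$. Whenever \eqref{eq:dirac} is Fredholm,
\begin{equation}\label{eq:index}
\ind\DA=-c_2(\E,f)[X]-\sum_{k}c_1(E^+_{(k)})[\sph].
\end{equation}
\end{theorem}

By admissibility the eigenvalues $i\mu$ of $\Phiinf$ are constant, and the
projections $\Pi_\mu$ onto its eigenbundles $E_\mu$ are parallel. Put
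$q_\mu=c_1(E_\mu)[\sph]$. Since $\Einf$ is trivial, $\sum_\mu q_\mu=0$, and
so the terms of \eqref{eq:index} vanish for large $|k|$. The condition in
Theorem~\ref{thm:fred} says that every $\mu$ can be written as
\begin{equation}\label{eq:gap}
\mu=N_\mu\mu_0+\epsilon_\mu,\qquad N_\mu\in\Z,\quad 0<\epsilon_\mu<\mu_0 .
\end{equation}

\subsection{A sketch of the proof}

The operator $\DA$ does not depend on the framing, so we may choose a
convenient one. In \S\ref{sec:top} we construct a framing $f'$ in which each
$\mu$ is replaced by $\epsilon_\mu$, and we show that the right-hand side of
\eqref{eq:index} equals $-c_2(\E,f')[X]$.

All the $\epsilon_\mu$ are at distance less than $\mu_0/2$ from the single
number $\mu_0/2$. The flat Dirac operator with constant Higgs field
$i\mu_0/2$ has an inverse of norm $2/\mu_0$. So in the new frame $\DA$
agrees near infinity with an {\em invertible} operator on the trivial
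bundle, whatever the charges $q_\mu$ may be. In \S\ref{sec:fred} this lets
us exchange the end of $\Xo$ for the outer part of a torus. On the torus the
index is $-c_2(\E,f')[X]$ (\S\ref{sec:index}).

The individual devices are known. Gauge transformations that shift the $\mu$
by multiples of $\mu_0$ are familiar in the theory of calorons, where they
give the `rotation map' \cite[\S2.2]{Nye}, \cite[\S\S2--3]{FR}. The matrix
of cut-off functions in \S\ref{sec:fred} is the one with which Bunke proved
his relative index theorem \cite{Bun}; see also \cite[\S3.3]{Fri}. Passage
to a $4$-torus is used for instantons on $\R\times T^3$ by Yoshino
\cite[\S3.4]{Yos}, following Charbonneau. What we have not found elsewhere
is the use of a change of framing to bring $\DA$ within reach of a Neumann
series. It is this step that makes Callias' theorem and the Fredholm
criteria unnecessary.

\subsection{Application: Callias' formula on $\R^3$}

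The three-dimensional index formula \cite{Cal} on which \cite{NS} relies can
now be deduced from the four-dimensional one.

\begin{corollary}
Let $A$ be a unitary connection and $\Phi$ a skew-adjoint endomorphism of
$\ball\times\C^n$, both smooth up to the boundary. Suppose that their
boundary values form an admissible pair with $\Phiinf$ invertible, and put
$D_A=\sum e_j\nabla_j$. Then $D_A+\Phi:W^1\to W^0$ is Fredholm on $\R^3$,
with index $-c_1(E^+_{(0)})[\sph]$.
\end{corollary}

\begin{proof}
Choose $\mu_0>\sup|\Phi|$, and apply the two theorems to
$\A=p^*A+p^*\Phi\,dz$ with the product framing. The instanton number is
zero, and $E^+_{(k)}$ is $0$ or $\Einf$ for $k\ne0$, so
$\ind\DA=-c_1(E^+_{(0)})[\sph]$. On the $k$th Fourier mode $\DA$ acts as
$D_A+ik\mu_0+\Phi$. For $k\neq0$ this is invertible, because $D_A$ is
self-adjoint and $\sup|\Phi|<|k|\mu_0$. Hence the summand $D_A+\Phi$ is
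Fredholm and carries the whole index.
\end{proof}

\section{On the topology of framings}\label{sec:top}

\subsection{Chern--Weil theory}\label{sec:cw}

Let $\B_t=\B_0+tb$ be a segment of unitary connections on $\E$, with
curvatures $F_t$. Since
$\frac{d}{dt}\tr F_t\wedge F_t=2\,d\tr(b\wedge F_t)$, Stokes' theorem gives
\begin{equation}\label{eq:trans}
\int_X\tr F_1\wedge F_1-\int_X\tr F_0\wedge F_0
=2\int_0^1\!dt\int_{\p X}\tr(b\wedge F_t).
\end{equation}
In particular \eqref{eq:c2} does not depend on $\B$.

To compare with \cite{NS}, cut $X$ along $z=0$ and trivialize $\E$
compatibly with $f$. This gives a clutching function $c:\ball\to U_n$ equal
to $1$ on $\sph$. Put $\omega=dc\,c^{-1}$ and take
$\B=d-\lambda(z)\omega$, where $\lambda=0$ near $z=0$ and $\lambda=1$ near
$z=2\pi/\mu_0$. Then
$\tr F_\B\wedge F_\B=2(\lambda-\lambda^2)\,d\lambda\wedge\tr\omega^3$, so
\eqref{eq:c2} equals $\frac1{24\pi^2}\int_{\ball}\tr\omega^3$. This is the
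integer $-\deg c$ of \cite[\S2]{NS}.

The next formula is in \cite[\S2.2]{NS}; it follows quickly from
\eqref{eq:trans}.

\begin{proposition}\label{prop:cw}
If $\A$ is a caloron configuration on $(\E,f)$ framed by an admissible pair,
then
\begin{equation}\label{eq:cw}
\frac1{8\pi^2}\int_X\tr F_\A\wedge F_\A
=c_2(\E,f)[X]+\frac1{\mu_0}\sum_\mu\mu\,q_\mu .
\end{equation}
\end{proposition}

\begin{proof}
Join a connection $\B$ as in \eqref{eq:c2} to $\A$ by two segments, passing
through a connection with boundary value $p^*\Ainf$. On the first segment
the boundary integrand in \eqref{eq:trans} is the pull-back of a $3$-form on
$\sph$, so it is zero. On the second, the boundary values are
$b=\Phiinf\,dz$ and, by admissibility, $F_t=F_{\Ainf}$. Since
$\int_{\sph}\tr(\Pi_\mu F_{\Ainf})=-2\pi i\,q_\mu$, this segment contributes
\[
2\int_{\p X}dz\wedge\tr(\Phiinf F_{\Ainf})
=\frac{4\pi}{\mu_0}\sum_\mu(i\mu)(-2\pi i\,q_\mu)
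=\frac{8\pi^2}{\mu_0}\sum_\mu\mu\,q_\mu . \qedhere
\]
\end{proof}

\subsection{Changing the framing}

\begin{proposition}\label{prop:frame}
Suppose that \eqref{eq:gap} holds. Then there is a framing $f'$ in which
$\A$ is framed by the admissible pair $(\Ainf,\Phiinf')$, where
$\Phiinf'=\sum_\mu i\epsilon_\mu\Pi_\mu$, and
\begin{equation}\label{eq:shift}
c_2(\E,f')[X]=c_2(\E,f)[X]+\sum_kc_1(E^+_{(k)})[\sph].
\end{equation}
\end{proposition}

\begin{proof}
Let $f'=fh$, where $h=\sum_\mu e^{-iN_\mu\mu_0z}\,\Pi_\mu$. This is a smooth
map $\p X\to U_n$ because the $N_\mu$ are integers. It commutes with
$\Phiinf$ and is $\Ainf$-parallel along $\sph$. So the boundary connection
form changes only by the term
$h^{-1}\p_zh\,dz=-i\mu_0\sum_\mu N_\mu\Pi_\mu\,dz$, which proves the first
claim.

The left-hand side of \eqref{eq:cw} does not involve the framing. Writing
\eqref{eq:cw} for $f$ and for $f'$ and subtracting, we get
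\[
c_2(\E,f')[X]-c_2(\E,f)[X]
=\frac1{\mu_0}\sum_\mu(\mu-\epsilon_\mu)q_\mu=\sum_\mu N_\mu q_\mu .
\]
Now $E_\mu\subset E^+_{(k)}$ exactly when $k\geq-N_\mu$. For every integer
$m>\max|N_\mu|$, therefore,
\[
\sum_{k=-m}^mc_1(E^+_{(k)})[\sph]=\sum_\mu(m+1+N_\mu)q_\mu
=\sum_\mu N_\mu q_\mu ,
\]
because $\sum_\mu q_\mu=0$.
\end{proof}

\section{Asymptotics and the model operator}\label{sec:asym}

Extend the framing $f$ to a unitary trivialization of $\E$ over the collar
$\{r\ge1\}$, smooth up to $\p X$. The connection form of $\A$ is then a
smooth combination of $dz$, $d(1/r)$ and the differentials of angular
coordinates. The coefficient of $dz$ is $\Phiinf(x/r)+O(1/r)$, and the other
differentials have Euclidean length $O(1/r)$. Thus, uniformly in $z$ and
$x/r$,
\begin{equation}\label{eq:asym}
\DA=\p_z+\sum_je_j\p_j+\Phiinf(x/r)+O(1/r),
\end{equation}
where the error is a matrix-valued function. The connection form is bounded,
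so over the collar $W^1$ is the ordinary Sobolev space. The same statements
hold for $f'$, with $\Phiinf'$ in place of $\Phiinf$.

Our model is the operator
\[
D_0=\p_z+\frac{i\mu_0}2+\sum_je_j\p_j
\]
on $\C^2\otimes\C^n$-valued functions. We use it on $\Xo$ and on flat tori
$S^1\times(\R/L\Z)^3$. Under the Fourier transform it becomes multiplication
by
\[
i(k+\tfrac12)\mu_0+i\sum_j\xi_je_j,\qquad k\in\Z .
\]
The first term is an imaginary scalar, and the second is self-adjoint with
square $|\xi|^2$. Their sum is therefore a unitary matrix times
$\bigl((k+\frac12)^2\mu_0^2+|\xi|^2\bigr)^{1/2}$. It follows that
$D_0:W^1\to W^0$ is an isomorphism, and that $D_0^{-1}$ has norm at most
$2/\mu_0$ on $L^2$. If $V$ is a measurable matrix-valued function, the
Neumann series for $(1+VD_0^{-1})^{-1}$ now shows that
\begin{equation}\label{eq:neumann}
D_0+V:W^1\to W^0\ \text{ is an isomorphism whenever }\ \sup|V|<\mu_0/2 ,
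\end{equation}
where $|V|$ is the pointwise operator norm.

\section{Proof of the Fredholm criterion}\label{sec:fred}

\subsection{Sufficiency: comparison with a torus}\label{sec:torus}

Assume \eqref{eq:gap}, and trivialize $\E$ over the collar by extending the
framing $f'$ of Proposition~\ref{prop:frame}. We have
\[
|\Phiinf'-i\mu_0/2|=\max_\mu|\epsilon_\mu-\mu_0/2|<\mu_0/2 .
\]
By \eqref{eq:asym} there is $R>1$ such that $\DA=D_0+V$ on $\{r\ge R\}$,
with $\sup|V|<\mu_0/2$. Extend $V$ by zero to all of $\Xo$, and put
$P=D_0+V$. By \eqref{eq:neumann}, $P$ is an invertible operator on the
trivial bundle over $\Xo$. It coincides with $\DA$ for $r\geq R$.

Let $T=S^1\times(\R/10R\Z)^3$, and regard $\Omega=\{r<4R\}$ as a subset of
both $\Xo$ and $T$. Let $\F\to T$ be the bundle which is $\E$ over $\Omega$
and is trivial outside $\{r\le R\}$, the two pieces being glued by our
trivialization. Choose a unitary connection $\B$ on $\E$ which is trivial
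for $r\ge R$. It defines a connection on $\F$, also denoted $\B$. We write
$\DB$ for its Dirac operator on $T$, which is Fredholm because $T$ is
closed. We write $D_T$ for the invertible operator $D_0$ on $T$.

\begin{proposition}\label{prop:torus}
The operator $\DA$ is Fredholm, and $\ind\DA=\ind\DB$.
\end{proposition}

\begin{proof}
Put $\alpha=\cos\theta(r)$ and $\beta=\sin\theta(r)$, where $\theta$ is
smooth, $\theta=0$ for $r\le2R$ and $\theta=\pi/2$ for $r\ge3R$. Regard
these also as functions on $T$, with $\alpha=0$ and $\beta=1$ outside
$\Omega$. Since $\alpha$ is supported in $\Omega$, multiplication by
$\alpha$ transfers sections between $\Xo$ and $T$. Since $\E$ and $\F$ are
trivialized on the support of $\beta$, multiplication by $\beta$ transfers
sections between these bundles and the trivial ones. For $s=0,1$ we thus
have a bounded map
\begin{gather*}
U:W^s(\Xo,\E)\oplus W^s(T,\C^n)\to W^s(T,\F)\oplus W^s(\Xo,\C^n),\\
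U(u,v)=(\alpha u+\beta v,\ \beta u-\alpha v).
\end{gather*}
The same formula defines a bounded map in the opposite direction. As
$\alpha^2+\beta^2=1$, the two maps are mutually inverse.

Now
\[
(\DB\oplus P)\,U-U\,(\DA\oplus D_T)=
\begin{pmatrix}
\DB\alpha-\alpha\DA&\DB\beta-\beta D_T\\[2pt]
P\beta-\beta\DA&\alpha D_T-P\alpha
\end{pmatrix}.
\]
All four operators have the principal part $\p_z+\sum e_j\p_j$, so each
entry is multiplication by a bounded bundle map. Each of these maps has
compact support. For the diagonal entries this is because $\alpha$ has
compact support, and for the upper right entry it is because $T$ is compact.
The lower left entry equals $\sum e_j(\p_j\beta)$, because $P=\DA$ on the
support of $\beta$. By Rellich's lemma the whole matrix is a compact
operator from $W^1$ to $W^0$.

Hence $\DA\oplus D_T$ is Fredholm, with the same index as $\DB\oplus P$.
Since $D_T$ and $P$ are invertible, the proposition follows.
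\end{proof}

\subsection{Necessity}

Suppose that \eqref{eq:gap} fails. Then there are $N\in\Z$, a unit vector
$y\in\R^3$ and a non-zero $w\in\C^2\otimes\C^n$ with
$\Phiinf(y)w=iN\mu_0w$. Take a non-zero smooth function $\chi$ supported in
the unit ball of $\R^3$. In the trivialization extending $f$, define for
large $t$
\[
\psi_t(z,x)=t^{-3/2}\,\chi\Bigl(\frac{x-t^2y}{t}\Bigr)\,e^{-iN\mu_0z}\,w .
\]
On the support of $\psi_t$ we have $r\ge t^2-t$ and $x/r=y+O(1/t)$. So
\eqref{eq:asym} gives $\|\DA\psi_t\|_{L^2}=O(1/t)$. The $\psi_t$ are bounded
in $W^1$ and their supports leave every compact set, so they tend weakly to
zero in $W^1$.

If $\DA$ were Fredholm, we could write $1=Q\DA+K$ on $W^1$, with $Q$ bounded
and $K$ compact. Then $\psi_t$ would tend to zero in norm. But
$\|\psi_t\|_{L^2}$ is a positive constant. This contradiction finishes the
proof of Theorem~\ref{thm:fred}.

\section{Proof of the index theorem}\label{sec:index}

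We use the following case of the Atiyah--Singer theorem \cite{AS},
\cite[Chapter III, \S13]{LM}: for any unitary connection $\B$ on a hermitian
bundle over a flat $4$-torus $T$,
\begin{equation}\label{eq:AS}
\ind\DB=-\frac1{8\pi^2}\int_T\tr F_\B\wedge F_\B .
\end{equation}

Suppose that \eqref{eq:dirac} is Fredholm. By Theorem~\ref{thm:fred},
condition \eqref{eq:gap} holds, so we may take $T$ and $\B$ as in
\S\ref{sec:torus}. The curvature of $\B$ is supported in $\{r\le R\}$, so
the integral in \eqref{eq:AS} can be taken over $X$ instead. On $\p X$ the
connection $\B$ is trivial in the frame $f'$. Proposition~\ref{prop:torus}
and \eqref{eq:c2} therefore give
\begin{equation}\label{eq:main}
\ind\DA=\ind\DB=-c_2(\E,f')[X].
\end{equation}
By \eqref{eq:shift} this is \eqref{eq:index}, and Theorem~\ref{thm:index} is
proved.

\appendix
\section{The formula in terms of $\eta$-invariants}

Write $\int_X\ch(\E)=-\frac1{8\pi^2}\int_X\tr F_\A\wedge F_\A$, and let
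$\eta_\mu=1-2\epsilon_\mu/\mu_0$, which is the $\eta$-invariant of
$-i\,d/dz+\mu$ on $S^1$. Combining \eqref{eq:main} with \eqref{eq:cw} for
the framing $f'$, and using $\sum_\mu q_\mu=0$, we find
\[
\ind\DA=\int_X\ch(\E)+\frac1{\mu_0}\sum_\mu\epsilon_\mu q_\mu
=\int_X\ch(\E)-\frac12\sum_\mu\eta_\mu q_\mu .
\]
In \cite[Appendix A]{NS} the last sum is interpreted, by means of \cite{BC},
as an adiabatic limit of $\eta$-invariants of $\p X$. We neither use nor
reprove that interpretation.

\end{document}
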